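\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\DeclareMathOperator{\vol}{vol}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\one{{\mathbf 1}}

\begin{document}

\title[The toric stringy Libgober-Wood identity]
{The toric stringy Libgober-Wood identity via alternating lattice sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a complete $\Q$-Gorenstein toric variety of any dimension. We give a short elementary proof of the combinatorial stringy Libgober-Wood identity for $X$, due to Batyrev and Schaller. It compares a sum over a lattice $N$ with the same sum over $2N$, and it needs only second differences and the convergence of Riemann sums. The identities relating reflexive polytopes and LDP-polygons to the numbers $12$ and $24$ follow. We also deduce the formulas of Batyrev and Schaller for stringy Chern classes of generic complete intersections and of toric varieties from a single product formula.
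\end{abstract}

\maketitle

\section*{Introduction}

Libgober and Wood \cite{LW90} deduced from the Hirzebruch-Riemann-Roch theorem that the Hodge numbers of a smooth $d$-dimensional projective variety determine its Chern number $c_1c_{d-1}$. Batyrev \cite{Bat00} extended their identity to varieties with log-terminal singularities by applying it to every stratum of a desingularization. Batyrev and Schaller \cite{BS17} then computed stringy Chern classes of complete intersections and of toric varieties. This turned the toric case of Batyrev's theorem into a combinatorial identity for fans, Equation \eqref{main} below. Related results were found independently by Douai \cite{Dou16}.

Several special cases have combinatorial proofs. For the number $12$ of reflexive polygons, see Poonen and Rodriguez-Villegas \cite{PRV00} and Cencelj, Repov\v{s}, and Skopenkov \cite{CRS}. Godinho, von Heymann, and Sabatini \cite{GvHS17} treat smooth reflexive polytopes of every dimension and review the proofs for the number $24$ in dimension $3$. The work closest to ours is that of B\"ucking, Haase, Schaller, and de Wiljes \cite{BHSW25}, who prove the identity for toric log del Pezzo surfaces. They use a unimodular refinement, the $12$-theorem for smooth fans, and an induction on cones based on the reciprocity law for Dedekind sums.

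Our main purpose is to prove the whole identity directly. The proof uses no Riemann-Roch theorem, no Hodge theory, no desingularization, and no special case known in advance.

\medskip

We work over $\mathbb C$. Let $N\cong\Z^d$ and $M$ be dual lattices, and let $X$ be a $\Q$-Gorenstein toric variety with fan $\Sigma$ in $N_\R$. We write $\Sigma(k)$ for the set of $k$-dimensional cones and $X_\sigma$ for the orbit closure belonging to $\sigma\in\Sigma$. Let $\varphi$ be the function that is linear on each cone and equals $1$ at the primitive generator of each ray. Thus $\varphi=-\kappa$ in the notation of \cite{BS17}. For a $k$-dimensional rational cone $\sigma$ contained in a cone of $\Sigma$, we put $N_\sigma:=N\cap\langle\sigma\rangle_\R$ and
\[
v(\sigma):=k!\cdot\vol_k\{x\in\sigma\mid\varphi(x)\le1\}=\int_\sigma e^{-\varphi(x)}\,dx ,
\]
where the measure is normalized by $N_\sigma$.

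Suppose that $\Sigma$ is complete, and call the cones $\tau\in\Sigma(d-1)$ {\em walls}. For $\sigma\in\Sigma(d)$, let $m_\sigma\in M_\R$ be the linear form that agrees with $\varphi$ on $\sigma$. For a wall $\tau$, choose a primitive $w_\tau\in M$ vanishing on $\tau$, and let $\sigma_+,\sigma_-$ be the adjacent maximal cones on its positive and negative side. The equation
\[
m_{\sigma_+}-m_{\sigma_-}=l(\tau)\,w_\tau
\]
defines a number $l(\tau)$ that does not depend on the sign of $w_\tau$. It is the intersection number $[-K_X].[X_\tau]$ \cite[Proposition 6.3.8]{CLS11}. We set
\[
V:=\sum_{\sigma\in\Sigma(d)}v(\sigma),\qquad
L:=\sum_{\tau\in\Sigma(d-1)}v(\tau)\,l(\tau).
\]
Finally, the stringy $E$-function of $X$ is $E_{str}(X;u,v)=E(uv)$, where
\begin{equation}\label{E}
E(z):=(z-1)^d\sum_{n\in N}z^{-\varphi(n)}\qquad(z>1)
\end{equation}
\cite[Theorem 4.3]{Bat98}. For the combinatorial statements, \eqref{E} serves as the definition.

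The four sections have the following content.

Section \ref{s1} concerns the two formulas of \cite{BS17} for total stringy Chern classes,
\[
i_*c_\bullet^{str}(Z_1\cap\ldots\cap Z_r)=c_\bullet^{str}(X).\prod_{j=1}^r\frac{[Z_j]}{1+[Z_j]}
\quad\text{and}\quad
c_\bullet^{str}(X)=\sum_{\sigma\in\Sigma}v(\sigma)[X_\sigma].
\]
The first holds for generic complete intersections in any projective log-terminal variety, the second for toric varieties. The geometric input is the same as in \cite{BS17}, but a product formula going back to Aluffi \cite{Alu05} removes the computations on strata and the induction on $r$. The proof of \eqref{main} does not depend on this section.

Section \ref{s2} contains the main argument. We show that
\[
t^d\sum_{n\in N}e^{-t\varphi(n)}=V+\frac{L}{12}\,t^2+o(t^2)\qquad(t\to0^+).
\]
General Euler-Maclaurin expansions of Riemann sums over polyhedra are known \cite{Tat09,BV15}. At this order they involve the faces of codimension two. We do not use them: summing over the whole fan at once, we can discard these faces by a trivial estimate. The passage to alternating sums is modelled on Euler's way of obtaining $\zeta(-1)=-\frac1{12}$ from $1-2+3-\ldots=\frac14$.

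In Section \ref{s3}, we write $E(z)$ as a finite sum $\sum_\alpha\psi_\alpha z^\alpha$ and read off the identity of Batyrev and Schaller
\begin{equation}\label{main}
\sum_\alpha\psi_\alpha\Big(\alpha-\frac d2\Big)^2=\frac d{12}\,V+\frac16\,L .
\end{equation}

Section \ref{s4} specializes \eqref{main} to reflexive polytopes and LDP-polygons.

\section{A product formula for stringy Chern classes}\label{s1}

Let $X$ be a normal $\Q$-Gorenstein variety with log-terminal singularities. Choose a {\em log-desingularization} $\rho:Y\to X$, that is, a desingularization whose exceptional locus consists of smooth divisors $D_1,\ldots,D_s$ with normal crossings. Write
\[
K_Y=\rho^*K_X+\sum_i(b_i-1)D_i,\qquad b_i>0 .
\]
The total stringy Chern class is defined as $c_\bullet^{str}(X):=\rho_*c(\Phi)\in A_\bullet(X)_\Q$, and it is independent of $\rho$ \cite[Proposition 3.2]{dFLNU07}. Here $\Phi(y):=\prod_{i:\,y\in D_i}b_i^{-1}$, and $c$ is MacPherson's map from constructible functions to the Chow group. We only need that $c$ is linear and that, for a smooth closed subvariety $W$, the class $c(\one_W)$ is the push-forward of the total Chern class $c_\bullet(W)$.

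The next statement is a factored form of Aluffi's description of $c_\bullet^{str}(X)$ by the logarithmic tangent bundle \cite{Alu05}.

\begin{prop}
One has
\begin{equation}\label{prod}
c_\bullet^{str}(X)=\rho_*\big(c_\bullet(Y).P\big),\qquad
P:=\prod_i\frac{1+[D_i]/b_i}{1+[D_i]} .
\end{equation}
\end{prop}

\begin{proof}
We have $\Phi=\prod_i\big(1+(b_i^{-1}-1)\one_{D_i}\big)$. For a set $J$ of indices, the normal bundle sequence of $\bigcap_{j\in J}D_j$ gives
\[
c\Big(\prod_{j\in J}\one_{D_j}\Big)=c_\bullet(Y).\prod_{j\in J}\frac{[D_j]}{1+[D_j]} .
\]
So $c(\Phi)$ is obtained by substituting $[D_i]/(1+[D_i])$ for $\one_{D_i}$ in the product for $\Phi$ and multiplying by $c_\bullet(Y)$. The substitution yields $P$.
\end{proof}

Disjoint divisors have product zero. Hence $P$ does not change if disjoint divisors with the same $b_i$ are merged, and \eqref{prod} remains valid when some $D_i$ are disconnected or empty.

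As in \cite{BS17}, a {\em generic semiample Cartier divisor} is understood to be a general member of a base point free linear system.

\begin{theo}[{\cite[Section 1]{BS17}}]
Let $X$ be as above and projective, and let $i:S\hookrightarrow X$ be the intersection of generic semiample Cartier divisors $Z_1,\ldots,Z_r$. Then
\[
i_*c_\bullet^{str}(S)=c_\bullet^{str}(X).Q,\qquad Q:=\prod_{j=1}^r\frac{[Z_j]}{1+[Z_j]} .
\]
\end{theo}

\begin{proof}
By Bertini's theorems, $S$ is normal and meets $\rho(\bigcup D_k)$ in codimension at least two, while $S':=\rho^{-1}(S)$ is smooth and transversal to all intersections of the $D_k$. So $S'\to S$ is a log-desingularization with exceptional divisors $D_k\cap S'$. Adjunction on $X$ and on $Y$ shows that their coefficients $b_k$ are unchanged. The factor in \eqref{prod} for $S$ is therefore $\iota^*P$, where $\iota:S'\hookrightarrow Y$ is the inclusion. The normal bundle sequence gives $\iota_*c_\bullet(S')=c_\bullet(Y).\rho^*Q$. By the projection formula,
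\[
i_*c_\bullet^{str}(S)=\rho_*\iota_*\big(c_\bullet(S').\iota^*P\big)
=\rho_*\big(c_\bullet(Y).P.\rho^*Q\big)=c_\bullet^{str}(X).Q . \qedhere
\]
\end{proof}

\begin{theo}[{\cite[Theorem 3.2]{BS17}}]\label{toric}
A $\Q$-Gorenstein toric variety $X$ with fan $\Sigma$ satisfies
\[
c_\bullet^{str}(X)=\sum_{\sigma\in\Sigma}v(\sigma)[X_\sigma].
\]
In particular, $c_d^{str}(X)=V$ and $c_1(X).c_{d-1}^{str}(X)=L$ if $X$ is complete.
\end{theo}

\begin{proof}
Let $\rho$ come from a smooth refinement $\Sigma'$ of $\Sigma$, with primitive ray generators $u_i$ and invariant divisors $D_i$. Since $K_Y=-\sum D_i$ and $\rho^*K_X=-\sum\varphi(u_i)D_i$, we have $b_i=\varphi(u_i)$. The non-exceptional $D_i$ have $\varphi(u_i)=1$, so including them does not change $P$. The denominator of $P$ then cancels against $c_\bullet(Y)=\prod_i(1+[D_i])$, which leaves
\[
c_\bullet(Y).P=\prod_i\Big(1+\frac{[D_i]}{\varphi(u_i)}\Big)
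=\sum_{\sigma'\in\Sigma'}\frac{[Y_{\sigma'}]}{\prod_{u_i\in\sigma'}\varphi(u_i)}
=\sum_{\sigma'\in\Sigma'}v(\sigma')[Y_{\sigma'}].
\]
The class $\rho_*[Y_{\sigma'}]$ is $[X_\sigma]$ if $\sigma'$ lies in a cone $\sigma\in\Sigma$ of the same dimension, and it is zero otherwise. The additivity of volume finishes the proof.
\end{proof}

\section{Alternating lattice sums on complete fans}\label{s2}

In this section, $\Sigma$ is a complete fan. The function $\varphi$ may be any function that is linear on each cone and positive away from the origin. It is then Lipschitz, and $\varphi(x)\ge c\|x\|$ for some $c>0$. All limits are taken for $t\to0^+$. A {\em character} is a homomorphism $\chi:N\to\{\pm1\}$.

We begin by recording what Riemann sums give.

\begin{lem}\label{riemann}
Let $\sigma\in\Sigma(k)$.
\begin{enumerate}
\item[(a)] Let $\chi$ be a character, $n_0\in N$, and $x\in n_0+\langle\sigma\rangle_\R$. Then
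\[
t^k\sum_{n\in(x+\sigma)\cap N}\chi(n)e^{-t\varphi(n)}\longrightarrow
\begin{cases}\chi(n_0)\,v(\sigma)&\text{if $\chi$ is trivial on $N_\sigma$,}\\ 0&\text{otherwise.}\end{cases}
\]
\item[(b)] If $U\subseteq N$ lies within bounded distance of $\sigma$, then $\sum_{n\in U}e^{-t\varphi(n)}=O(t^{-k})$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $t\varphi(n)=\varphi(t(n-x))+O(t)$ uniformly in $n$, and $t(n-x)$ runs through the points of $\sigma$ in a translate of $tN_\sigma$. For $\chi=1$, the expression is thus $1+O(t)$ times a Riemann sum for $\int_\sigma e^{-\varphi}=v(\sigma)$. These sums converge to the integral because the integrand decays exponentially. If $\chi$ is trivial on $N_\sigma$, then $\chi(n)=\chi(n_0)$ throughout. If not, the same argument applies to the two cosets of $\ker\chi|_{N_\sigma}$, which contribute $v(\sigma)/2$ with opposite signs.

(b) Since $\sigma$ is rational, $U$ lies within bounded distance of $\sigma\cap N$. It is therefore covered by finitely many lattice translates of $\sigma$, and (a) applies with $\chi=1$.
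\end{proof}

For a wall $\tau$, exactly one nontrivial character is trivial on $N_\tau$, namely $\chi_\tau(n):=(-1)^{w_\tau(n)}$. The next proposition is the key step.

\begin{prop}\label{alt}
Let $\chi$ be a nontrivial character and $F_\chi(t):=\sum_{n\in N}\chi(n)e^{-t\varphi(n)}$. Then
\[
t^{d-2}F_\chi(t)\longrightarrow\frac14\sum_{\tau:\ \chi_\tau=\chi}v(\tau)\,l(\tau).
\]
\end{prop}

\begin{proof}
Fix $h\in N$ with $\chi(h)=-1$. Shifting the summation variable by $\pm h$ gives
\[
4F_\chi(t)=\sum_{n\in N}\chi(n)\big(2e^{-t\varphi(n)}-e^{-t\varphi(n+h)}-e^{-t\varphi(n-h)}\big).
\]
The differences $\delta_\pm(n):=\varphi(n\pm h)-\varphi(n)$ are bounded. So the bracket equals $e^{-t\varphi(n)}\big(tA(n)-t^2B(n)+O(t^3)\big)$ uniformly in $n$, with the bounded functions
\[
A:=\delta_++\delta_-,\qquad B:=\tfrac12(\delta_+^2+\delta_-^2).
\]
Since $\sum_ne^{-t\varphi(n)}=O(t^{-d})$, we obtain
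\begin{equation}\label{AB}
4t^{d-2}F_\chi(t)=t^{d-1}\sum_n\chi(n)A(n)e^{-t\varphi(n)}
-t^{d}\sum_n\chi(n)B(n)e^{-t\varphi(n)}+O(t).
\end{equation}

Let $I_n$ be the segment $[n-h,n+h]$. If $I_n$ meets no wall, it lies inside one maximal cone $\sigma$, and $B(n)=m_\sigma(h)^2$. The other $n$ lie within bounded distance of the walls. By Lemma \ref{riemann}(b), replacing $B$ by $\sum_{\sigma\in\Sigma(d)}m_\sigma(h)^2\one_\sigma$ changes \eqref{AB} only by $O(t)$. As $\chi\neq1$, Lemma \ref{riemann}(a) shows that the term with $B$ tends to zero.

To compute $A$, choose the signs of the $w_\tau$ so that $q_\tau:=w_\tau(h)\ge0$. Suppose that $I_n$ meets no cone of dimension $\le d-2$. The function $s\mapsto\varphi(n+sh)$ on $[-1,1]$ is piecewise linear, and it bends only where $I_n$ crosses a wall $\tau$ with $q_\tau>0$. Such a crossing occurs at $s_\tau=-w_\tau(n)/q_\tau$, and there the slope jumps by $l(\tau)q_\tau$. A jump of size $1$ at $s_\tau$ contributes $1-|s_\tau|$ to the second difference $A(n)$. Hence
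\begin{equation}\label{A}
A(n)=\sum_{\tau:\ q_\tau>0,\ I_n\cap\tau\ne\emptyset}l(\tau)\big(q_\tau-|w_\tau(n)|\big).
\end{equation}
Both sides of \eqref{A} are bounded on $N$, and the excluded $n$ lie within bounded distance of the cones of dimension $\le d-2$. By Lemma \ref{riemann}(b), using \eqref{A} for all $n$ again changes \eqref{AB} only by $O(t)$.

Now fix a wall $\tau$ with $q:=q_\tau>0$. The points $n$ with $I_n\cap\tau\neq\emptyset$ are the lattice points of the translates $\frac kqh+\tau$, where $k=w_\tau(n)\in\{-q,\ldots,q\}$. Each hyperplane $w_\tau=k$ contains a lattice point, so Lemma \ref{riemann}(a) applies to each translate. The contribution of $\tau$ to \eqref{AB} therefore tends to zero if $\chi\ne\chi_\tau$. If $\chi=\chi_\tau$, it tends to
\[
v(\tau)\,l(\tau)\sum_{|k|\le q}(-1)^k(q-|k|)
=v(\tau)\,l(\tau)\Big(\sum_{j=0}^{q-1}(-1)^j\Big)^2 .
\]
For every wall with $\chi_\tau=\chi$, the equation $\chi(h)=-1$ says that $q_\tau$ is odd. So all these walls occur, and for each of them the square equals $1$.
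\end{proof}

\begin{theo}\label{expansion}
The function $H(t):=t^d\sum_{n\in N}e^{-t\varphi(n)}$ satisfies
\[
H(t)=V+\frac L{12}\,t^2+o(t^2).
\]
\end{theo}

\begin{proof}
The sum of all $2^d$ characters is $2^d\one_{2N}$, and $\varphi(2n)=2\varphi(n)$. Together with Proposition \ref{alt}, this gives
\[
H(2t)-H(t)=t^d\sum_{\chi\ne1}F_\chi(t)=\frac L4\,t^2+o(t^2).
\]
By Lemma \ref{riemann}, $H(t)\to V$. Adding the above equations for $t/2,t/4,\ldots$, we find
\[
H(t)-V=\Big(\frac L4+o(1)\Big)\Big(\frac14+\frac1{16}+\ldots\Big)t^2=\frac L{12}\,t^2+o(t^2). \qedhere
\]
\end{proof}

\section{The stringy Libgober-Wood identity}\label{s3}

Let $X$ be a complete $d$-dimensional $\Q$-Gorenstein toric variety, and let $\varphi$ again equal $1$ at the primitive ray generators. Then $\varphi(N)\subseteq\frac1{q_X}\Z$, where $q_X$ is the Gorenstein index of $X$. We first recover the generalized stringy Hodge numbers $\psi_\alpha$ of \cite[Proposition 4.1]{BS17}, using the standard decomposition into half-open cones (cf.\ \cite{KV08}).

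\begin{prop}\label{psi}
One has $E(z)=\sum_\alpha\psi_\alpha z^\alpha$, where $\alpha$ runs through $[0,d]\cap\frac1{q_X}\Z$ and the $\psi_\alpha$ are nonnegative integers with $\psi_\alpha=\psi_{d-\alpha}$. Consequently,
\begin{equation}\label{small}
\sum_\alpha\psi_\alpha z^\alpha=(1-z)^d\sum_{n\in N}z^{\varphi(n)}\qquad(0<z<1),
\end{equation}
and $\psi_0=\psi_d=1$.
\end{prop}

\begin{proof}
Triangulate $\Sigma$ without new rays and choose a generic $\xi\in N_\R$. Assign each $n\in N$ to the unique maximal simplicial cone $\sigma$ that contains $n+\varepsilon\xi$ for all small $\varepsilon>0$. Let $u_1,\ldots,u_d$ be the primitive generators of $\sigma$, and write $\xi=\sum\xi_iu_i$. Let $\Pi_\sigma$ consist of the points $\sum\lambda_iu_i$ with $\lambda_i\in[0,1)$ for $\xi_i>0$ and $\lambda_i\in(0,1]$ for $\xi_i<0$. The lattice points assigned to $\sigma$ are the sums $p+\sum k_iu_i$ with $p\in\Pi_\sigma\cap N$ and $k_i\in\Z_{\ge0}$, each occurring once. Summing geometric series in \eqref{E}, we get
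\[
E(z)=\sum_\sigma\sum_{p\in\Pi_\sigma\cap N}z^{d-\varphi(p)} .
\]
Changing $\xi$ to $-\xi$ replaces $p$ by $\sum u_i-p$, and hence $\varphi(p)$ by $d-\varphi(p)$. This proves the symmetry. Both sides of \eqref{small} are then equal to $z^dE(1/z)$, and $z\to0$ gives $\psi_0=1$.
\end{proof}

\begin{theo}[{cf.\ \cite[Theorem 4.3]{BS17}}]\label{LW}
Let $X$ be a complete $d$-dimensional $\Q$-Gorenstein toric variety with fan $\Sigma$. Then
\[
\sum_\alpha\psi_\alpha\Big(\alpha-\frac d2\Big)^2
=\frac d{12}\sum_{\sigma\in\Sigma(d)}v(\sigma)+\frac16\sum_{\tau\in\Sigma(d-1)}v(\tau)\,l(\tau).
\]
If $-K_X$ is semiample, then $l(\tau)$ is the lattice length of the face
\[
\Delta^\tau_{-K_X}=\{y\in M_\R\mid y\ge-\varphi\text{ on }N_\R,\ y=-\varphi\text{ on }\tau\}
\]
of the anticanonical polytope.
\end{theo}

\begin{proof}
Put $z=e^t$ in \eqref{E}. By Theorem \ref{expansion},
\begin{equation}\label{moments}
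\sum_\alpha\psi_\alpha e^{(\alpha-d/2)t}
=\Big(\frac{e^{t/2}-e^{-t/2}}t\Big)^dH(t)
=V+\Big(\frac{d}{24}V+\frac1{12}L\Big)t^2+o(t^2).
\end{equation}
Comparing the coefficients of $t^2$ proves the identity.

If $-K_X$ is semiample, then $\varphi$ is convex, so $-m_{\sigma_+}$ and $-m_{\sigma_-}$ belong to $\Delta^\tau_{-K_X}$. Every point of this face has the form $-m_{\sigma_-}-\lambda w_\tau$, and the inequalities on $\sigma_-$ and $\sigma_+$ force $0\le\lambda\le l(\tau)$. The face is thus a segment of lattice length $l(\tau)$.
\end{proof}

Batyrev and Schaller start from the following case of \cite[Theorem 3.8]{Bat00}. Here it is a consequence.

\begin{coro}
The identity of Theorem \ref{LW} is equivalent to the stringy Libgober-Wood identity
\[
\frac{d^2}{du^2}E_{str}(X;u,1)\Big|_{u=1}=\frac{3d^2-5d}{12}\,c_d^{str}(X)+\frac16\,c_1(X).c_{d-1}^{str}(X),
\]
which therefore holds for $X$.
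\end{coro}

\begin{proof}
The lower coefficients in \eqref{moments} give $\sum\psi_\alpha=V$ and $\sum\psi_\alpha\alpha=\frac d2V$. So the left side is
\[
\sum_\alpha\psi_\alpha\,\alpha(\alpha-1)=\sum_\alpha\psi_\alpha\Big(\alpha-\frac d2\Big)^2+\frac{3d^2-6d}{12}\,V .
\]
By Theorem \ref{toric}, the right side is $\frac{3d^2-5d}{12}V+\frac16L$.
\end{proof}

\section{Applications to reflexive polytopes and LDP-polygons}\label{s4}

Let $\Delta\subseteq N_\R$ be a lattice polytope of dimension $d\ge2$ with primitive vertices and with the origin in its interior. For $d=2$, such a polytope is called an {\em LDP-polygon}. It is {\em reflexive} if its dual $\Delta^*:=\{y\in M_\R\mid y\ge-1\text{ on }\Delta\}$ is a lattice polytope. For a proper face $\theta\preceq\Delta$, let $\theta^*$ be the face of $\Delta^*$ consisting of the $y$ that equal $-1$ on $\theta$. For a $k$-dimensional rational polytope, $v(\cdot)$ denotes $k!$ times its lattice volume.

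We take for $\Sigma$ the fan of cones over the proper faces of $\Delta$. Then $\Delta=\{\varphi\le1\}$, the function $\varphi$ is convex, and $V=v(\Delta)$. If the wall $\tau$ is the cone over $\theta$, then $\Delta^\tau_{-K_X}=\theta^*$, so that $l(\tau)=v(\theta^*)$.

\begin{theo}[{\cite[Theorem 5.2]{BS17}}]\label{refl}
Let $\Delta$ be reflexive, with Ehrhart series
\[
\sum_{k\ge0}|k\Delta\cap N|\,z^k=\frac{\psi_0(\Delta)+\ldots+\psi_d(\Delta)z^d}{(1-z)^{d+1}} .
\]
Then
\[
\sum_{\alpha=0}^d\psi_\alpha(\Delta)\Big(\alpha-\frac d2\Big)^2
=\frac d{12}\,v(\Delta)+\frac16\sum_{\substack{\theta\preceq\Delta\\ \dim\theta=d-2}}v(\theta)\,v(\theta^*).
\]
\end{theo}

\begin{proof}
Since $\Delta$ is reflexive, $\varphi$ takes integer values on $N$. The Ehrhart series is therefore $(1-z)^{-1}\sum_nz^{\varphi(n)}$, and \eqref{small} gives $\psi_\alpha(\Delta)=\psi_\alpha$. For the same reason, a face $\theta$ has lattice distance $1$ from the origin in the cone $\tau$ over it, so $v(\tau)=v(\theta)$. Now apply Theorem \ref{LW}.
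\end{proof}

\begin{coro}
For a reflexive polytope $\Delta$, the sum $L=\sum_{\dim\theta=d-2}v(\theta)\,v(\theta^*)$ equals $24$ if $d=3$, and it equals $12\,|\partial\Delta\cap N|-2\,v(\Delta)$ if $d=4$.
\end{coro}

\begin{proof}
For $d=3$ we have $v(\Delta)=\sum\psi_\alpha=2+2\psi_1$, and Theorem \ref{refl} reads
\[
\frac92+\frac{\psi_1}2=\frac{2+2\psi_1}4+\frac L6 .
\]
For $d=4$ it reads $8+2\psi_1=\frac13v(\Delta)+\frac16L$, and $\psi_1=|\partial\Delta\cap N|-4$ by \eqref{small}.
\end{proof}

\begin{coro}[{\cite[Corollary 4.5]{BS17}, \cite{BHSW25}}]
Every LDP-polygon $\Delta$ satisfies
\[
v(\Delta)+v(\Delta^*)=12\sum_{n\in\Delta\cap N}\big(1-\varphi(n)\big)^2 .
\]
In particular, $v(\Delta)+v(\Delta^*)=12$ if $\Delta$ is reflexive.
\end{coro}

\begin{proof}
For $\alpha<1$, Equation \eqref{small} shows that $\psi_\alpha$ counts the $n\in N$ with $\varphi(n)=\alpha$. Since $\psi_\alpha=\psi_{2-\alpha}$, the left side of \eqref{main} is $2\sum_{n\in\Delta\cap N}(1-\varphi(n))^2$. The vertices of $\Delta$ are primitive, so each ray has $v(\tau)=1$ and each edge of $\Delta^*$ has lattice distance $1$ from the origin. Hence $L=v(\Delta^*)$, and the right side of \eqref{main} is $\frac16\big(v(\Delta)+v(\Delta^*)\big)$. If $\Delta$ is reflexive, only $n=0$ contributes to the sum.
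\end{proof}

\end{document}
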